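\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}

\title[Rim surgery and the Rokhlin form]{Extendable mapping classes after rim surgery: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_{g,a,J}\subset S^4$, $g\ge3$, be the result of untwisted rim surgery on the unknotted surface, with nonseparating curve $a$ and nontrivial knot $J$. Niu has asserted that its extendable subgroup is always
\[
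\Stab(q_0)\cap\Stab(\Gamma_\mu(J)\cdot[a]),
\]
where $q_0$ is the Rokhlin form and $\Gamma_\mu(J)\subset\{\pm1\}$ is a group of peripheral symmetries. We give a short proof of this formula when $q_0(a)=1$, by sliding the rim torus over a small trivial handle. We then show that the formula is false in its stated generality. Whenever $q_0(a)=0$, there is a knot $J$ for which some element of the Torelli group does not extend.
\end{abstract}
\maketitle

\section{Introduction}

The symmetries of an oriented surface $\Sigma\subset S^4$ are recorded by its extendable subgroup $E(\Sigma)\subset\Mod(\Sigma)$. This consists of the mapping classes induced by orientation-preserving diffeomorphisms of the pair $(S^4,\Sigma)$. For the unknotted surface $\Sigma_g^0$ it is the stabilizer of the Rokhlin form $q_0$, by Montesinos in genus one \cite{Mon83} and Hirose in general \cite{Hir02}. Some knotted tori are treated in \cite{Hir93}.

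Rim surgery \cite{FS} has recently been used to make extendable subgroups small \cite{BS,Niu2}. For a single surgery on $\Sigma_g^0$, along an oriented nonseparating curve $a$ with a nontrivial knot $J$, Niu \cite{Niu} gives an exact formula. It involves the following groups.

\begin{definition}
Let $E(J)$ be the exterior of $J$, with meridian $\mu$ and preferred longitude $\lambda$. A sign $\varepsilon$ belongs to $\Gamma_\mu(J)$ if some diffeomorphism of $E(J)$, of either orientation, sends $(\mu,\lambda)$ to $(\mu,\lambda^\varepsilon)$. Put
\[
\mathcal S(a,J)=\Stab(q_0)\cap\Stab(\Gamma_\mu(J)\cdot[a])\subset\Mod(\Sigma_g).
\]
\end{definition}

The main theorem of \cite{Niu} states that $E(\Sigma_{g,a,J})=\mathcal S(a,J)$ for all $g\ge3$, all $a$ and all nontrivial $J$. Our aim was a simpler proof of this statement. It cannot be proved at full strength, because it is false. The outcome depends on $q_0(a)$.

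\begin{introtheorem}\label{thm:A}
Let $g\ge3$, let $a$ be nonseparating, and let $J$ be nontrivial. Then $E(\Sigma_{g,a,J})\subseteq\mathcal S(a,J)$, and these groups have the same image in $\mathrm{Sp}(2g,\Z)$. If $q_0(a)=1$, then
\[
E(\Sigma_{g,a,J})=\mathcal S(a,J).
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
Let $g\ge3$, and let $a$ be nonseparating with $q_0(a)=0$. There is a nontrivial knot $J$ such that $E(\Sigma_{g,a,J})$ does not contain the Torelli group. In particular, $E(\Sigma_{g,a,J})\ne\mathcal S(a,J)$.
\end{introtheorem}

The knots in Theorem~\ref{thm:B} are not explicit, and we do not determine the extendable subgroup when $q_0(a)=0$.

The proof of Theorem~\ref{thm:A} keeps the outline of \cite{Niu}. The upper bound comes from the complement, and the lower bound from Hirose's theorem and a comparison of homologous curves. The simplification is in that comparison. Lemma~\ref{lem:slide} replaces the surgery traces, lifted bands and chord slides of \cite[Sections 5--6]{Niu}. It uses only the familiar fact that a trivial handle can be made small; see \cite{Boyle} for background on such handles.

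The error in \cite{Niu} can be seen in its Proposition~6.19. That proposition provides product-framed $2$-handles in the unknotted exterior along \emph{any} curves $x,y$ that meet once in a genus-one subsurface bounded by two curves. The cores of such handles are framed discs, which forces $q_0(x)=q_0(y)=0$. If $q_0(a)=1$, one can always choose $x,y$ with this property. If $q_0(a)=0$, the Arf invariant of the subsurface is an obstruction. This is the quantity in Johnson's formula for the Birman--Craggs homomorphisms \cite{Joh}.

To prove Theorem~\ref{thm:B} we turn this obstruction into a quadratic form over $\F[\Z^2]$ with nonzero codimension-two Arf invariant. Intersection forms are used in a similar way in \cite{HKT}. Extendability would make the form hyperbolic over the knot group, and we show that this fails for suitable knots. The tool is a hermitian version of the division algorithm of Avramidi and Delzant \cite{AD}, which builds on work of Cohn and Hog-Angeloni. The idea of dividing in a group ring by means of a hyperbolic action of large displacement is theirs, and Lemma~\ref{lem:indep} is a variant of their theorem. We prove the version we need.

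\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up notation. Sections~\ref{sec:comp}--\ref{sec:lower} contain everything needed for Theorem~\ref{thm:A}. Section~\ref{sec:arf} constructs the obstruction, Section~\ref{sec:div} gives the division algorithm, and Section~\ref{sec:cancel} applies it to knot groups. Section~\ref{sec:proofs} assembles both theorems.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Extendable mapping classes}
Write $\Sigma=\Sigma_g^0$. Two surfaces in $S^4$ parametrized by $\Sigma$ are \emph{equivalent} if an orientation-preserving diffeomorphism of pairs between them induces the identity mapping class.

Such a surface has a tubular neighborhood $\Sigma\times D^2$ in which all loops on $\Sigma\times\{1\}$ are null-homologous in the exterior, and this neighborhood is unique up to isotopy. Hence a diffeomorphism of pairs that induces $f$ can be isotoped to equal $f\times\mathrm{id}$ on it. We always make this normalization.

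\subsection{The Rokhlin quadratic form}
The framing above and the spin structure of $S^4$ give the surface a spin structure. Its quadratic form on $H_1(\Sigma;\Z/2)$ is the Rokhlin form, and diffeomorphisms of pairs preserve it. The form $q_0$ of the unknotted surface vanishes on the standard symplectic basis of curves. We use three published results.
\begin{itemize}
\item[(H)] Every element of $\Stab(q_0)$ extends over $(S^4,\Sigma)$ \cite{Hir02}.
\item[(P)] For $g\ge3$, two homologous oriented nonseparating curves are joined by a finite sequence of curves in the same class, consecutive ones being disjoint. This is due to Putman; see \cite[Theorem~2]{HM}.
\item[(T)] The Torelli group acts transitively on the isotopy classes of oriented curves in a given primitive homology class \cite[Lemma~6.2]{Put}.
\end{itemize}

\subsection{Rim surgery convention}
Let $M$ be the exterior of $\Sigma$, so $\partial M=\Sigma\times S^1$. The rim torus $R_a$ is $a\times S^1$ pushed into a collar of $\partial M$. Its neighborhood $\nu R_a=a\times S^1\times D^2$ has product coordinates, with boundary circles $\alpha,\mu,\delta$. Reversing $a$ reverses $\alpha$ and $\delta$.

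Replace $\nu R_a$ by $S^1\times E(J)$, matching the circles $S^1,\mu,\lambda$ with $\alpha,\mu,\delta$. The new ambient manifold is again $S^4$, and the untouched copy of $\Sigma$ in it is $\Sigma_{g,a,J}$ with its canonical marking \cite{FS}. We abbreviate it to $\Sigma_a$.

A normalized extension of $f$ over $(S^4,\Sigma)$ carries $\nu R_a$ to $\nu R_{f(a)}$ with its coordinates. So (H) gives:
\begin{equation}\label{eq:nat}
\text{each $f\in\Stab(q_0)$ is induced by a diffeomorphism }(S^4,\Sigma_a)\to(S^4,\Sigma_{f(a)}).
\end{equation}

\section{The complement calculation}\label{sec:comp}

Put $A=M\setminus\nu R_a$. The exterior of $\Sigma_a$ is $X=A\cup(S^1\times E(J))$. Let $G_J=\pi_1E(J)$ and $P=\langle\mu,\lambda\rangle\cong\Z^2$.

\begin{proposition}\label{prop:group}
We have $\pi_1A\cong P$, with $\delta\mapsto\lambda$ and $\alpha\mapsto1$, and $\pi_1X\cong G_J$. In both groups a loop $c$ on $\Sigma\times\{1\}$ represents $\lambda^{a\cdot c}$.
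\end{proposition}

\begin{proof}
The drilled collar is the product of $S^1$ with two copies of $\Sigma\times[0,1]$ glued along $\Sigma\setminus\nu a$. The rest of $A$ is a copy of $M$, with group $\langle\mu\rangle$. Attaching it kills one of the two surface groups, so
\[
\pi_1A=\langle\mu\rangle\times\pi_1\Sigma/\langle\!\langle\pi_1(\Sigma\setminus a)\rangle\!\rangle .
\]
The second factor is infinite cyclic via $c\mapsto a\cdot c$. It is generated by $\delta$, and $\alpha$ dies in it. Van Kampen's theorem now gives $\pi_1X=G_J$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{lemma}\label{lem:spin}
The Rokhlin form of $\Sigma_a$ is $q_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:group}, the surgery does not change the preferred framing of $\Sigma$. The spin structure of $S^4$ is bounding on $\delta$. The two spin structures on $E(J)$ are both bounding on $\lambda$, and they differ on $\mu$. Hence the spin structure on $S^4\setminus\nu R_a$ extends over $S^1\times E(J)$. The old and new ambient spin structures therefore agree near $\Sigma$.
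\end{proof}

\begin{proposition}[upper bound]\label{prop:upper}
$E(\Sigma_a)\subseteq\mathcal S(a,J)$.
\end{proposition}

\begin{proof}
Let $f\in E(\Sigma_a)$. It preserves $q_0$ by Lemma~\ref{lem:spin}. A normalized extension fixing a base point on $\partial X$ induces an automorphism $\varphi$ of $G_J$ with
\[
\varphi(\mu)=\mu,\qquad \varphi(\lambda)^{a\cdot c}=\lambda^{a\cdot f(c)}\quad\text{for all }c .
\]
The element $\lambda$ has infinite order, and both exponents take every integer value. Thus $\varphi(\lambda)=\lambda^\varepsilon$ and $f_*[a]=\varepsilon[a]$ for a sign $\varepsilon$. An automorphism of a nontrivial knot group that preserves the peripheral subgroup is realized by a diffeomorphism of the exterior \cite[Corollary~6.5]{Wald}. So $\varepsilon\in\Gamma_\mu(J)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{lemma}[sliding over a trivial handle]\label{lem:slide}
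Suppose the oriented nonseparating curves $c$ and $-c'$ cobound a genus-one subsurface $S$. Suppose $S$ contains curves $x,y$ meeting once, with $q_0(x)=q_0(y)=0$. Then $\Sigma_c$ and $\Sigma_{c'}$ are equivalent.
\end{lemma}

\begin{proof}
Let $\Theta$ be a regular neighborhood of $x\cup y$. The Arf invariant of $q_0$ vanishes on $\Sigma$ and on $\Theta$, hence on $\Sigma\setminus\Theta$. So $x,y$ extend to a symplectic basis of curves on which $q_0$ vanishes. A mapping class taking this basis to the standard one preserves $q_0$. By \eqref{eq:nat}, we may therefore assume that $\Theta$ is a standard handle.

Shrink this handle. Then $\Sigma$ is obtained from the unknotted surface $\Sigma'$ of genus $g-1$ by replacing a small disc with $\Theta$, and $\Sigma$ lies in a thin tube around $\Sigma'$. Away from the disc the two surfaces and their preferred framings agree. Thus $R_c$ and $R_{c'}$ are also rim tori of $\Sigma'$, and we may take them outside the thin tube.

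On $\Sigma'$ the curves $c,c'$ cobound an annulus. Moving $c\times S^1$ across this annulus is an isotopy from $\nu R_c$ to $\nu R_{c'}$ that respects the coordinates and misses the thin tube. Extend it to an isotopy of $S^4$ fixed near $\Sigma$. Its final map, together with the identity of $S^1\times E(J)$, is the required equivalence.
\end{proof}

\begin{proposition}\label{prop:homologous}
If $g\ge3$, $q_0(a)=1$ and $[a']=[a]$, then $\Sigma_{a'}$ and $\Sigma_a$ are equivalent.
\end{proposition}

\begin{proof}
Isotopic curves give equivalent surfaces. By (P) we may assume that $a$ and $-a'$ cobound a subsurface $S$. After subdividing $S$, we may assume it has genus one. Choose $x,y\subset S$ meeting once. Sliding $x$ over the boundary curve $a$ changes $q_0(x)$ by $q_0(a)=1$ and keeps the single intersection with $y$. The same holds for $y$. So we can arrange $q_0(x)=q_0(y)=0$ and apply Lemma~\ref{lem:slide}.
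\end{proof}

\begin{proposition}[lower bound]\label{prop:lower}
Let $g\ge3$, $f\in\Stab(q_0)$ and $\varepsilon\in\Gamma_\mu(J)$. Then $f\in E(\Sigma_a)$ in each of the following cases:
\begin{enumerate}
\item $f(a)=\varepsilon a$ as oriented curves;
\item $f_*[a]=\varepsilon[a]$ and $q_0(a)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:nat}, it suffices to show that $\Sigma_{f(a)}$ is equivalent to $\Sigma_a$. In both cases it is equivalent to $\Sigma_{\varepsilon a}$, using Proposition~\ref{prop:homologous} in the second. Choose a diffeomorphism $h$ of $E(J)$ realizing $\varepsilon$ and linear on the boundary. The map $(s,x)\mapsto(s^\varepsilon,h(x))$ of $S^1\times E(J)$ and the identity of $S^4\setminus\nu R_a$ glue to an equivalence between $\Sigma_{\varepsilon a}$ and $\Sigma_a$.
\end{proof}

\section{The Arf obstruction}\label{sec:arf}

From now on a \emph{form} means a nonsingular quadratic form on a finitely generated free module over a group ring, with involution $\bar h=h^{-1}$. All $L$-groups are quadratic, with decoration $\langle-\infty\rangle$.

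We use the splitting theorem of Shaneson and Ranicki \cite{Sha,Ran73}; see also \cite[\S13B]{Wall}. It gives a projection $L_4(k[\Z^2])\to L_2(k)$, natural in the ring $k$. For $k=\Z$, the projection sends the surgery obstruction of a normal map to $D^2\times T^2$, rel boundary, to the Arf invariant of the preimage of $D^2\times\mathrm{pt}$. Recall also that $L_4=L_0$ and $L_2(\Z)\cong L_2(\F)\cong\Z/2$.

\begin{proposition}\label{prop:arf}
Let $g\ge3$ and $q_0(a)=0$. There are a Torelli element $f$ and a form $\Phi$ over $\F P$, both independent of $J$, such that:
\begin{enumerate}
\item $[\Phi]\ne0$ in $L_0(\F P)$;
\item if $f\in E(\Sigma_{g,a,J})$, then $\Phi\otimes\F G_J$ is hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $g\ge3$, some one-holed torus disjoint from $a$ has Arf invariant $1$. Band its boundary to $a$. This gives a curve $a'$ homologous to $a$, which cobounds with $a$ a genus-one subsurface $S$ of Arf invariant $1$. By (T), choose a Torelli element $f$ with $f(a)=a'$.

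Since $q_0(a)=0$, the curve $a$ belongs to a symplectic basis of curves on which $q_0$ vanishes. So there is an abstract handlebody $V_0$ with boundary $\Sigma$ in which $a$ bounds a disc $F_0$ and over which the spin structure extends. Let $V_1$ be the same handlebody attached through $f$. The spin structure extends over $V_1$ too, and $a'$ bounds a disc in it. The union of this disc with $S$, pushed inward, is a surface $F_1\subset V_1$ bounded by $a$.

Put $W_i=A\cup(V_i\times S^1)$. This is a spin manifold with boundary $T^3$. Realize $\pi_1A\cong P$ by a map $A\to T^2$ with the following boundary values. On $T^3$ it is the projection to $(\mu,\delta)$. On $\Sigma\times S^1$ it is given by the $S^1$ coordinate and the Pontryagin--Thom map of $a$. Extend it over $V_i\times S^1$ using the Pontryagin--Thom map of $F_i$. Van Kampen's theorem gives $\pi_1W_i=P$.

Also extend the $\alpha$ coordinate of $T^3$ to a map $W_i\to D^2$. We obtain a $2$-connected degree-one map
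\[
W_i\longrightarrow D^2\times T^2
\]
that is the identity on the boundary. The spin structure lifts to a framing of $W_i$, so this is a normal map. Its surgery kernel is stably free over $\Z P$, hence free \cite{Swan}. Let $\Phi_i$ be the kernel form, and let $\Phi$ be the reduction of $\Phi_0\oplus-\Phi_1$ modulo $2$.

The preimage of $D^2\times\mathrm{pt}$ in $W_i$ is the union of $F_i$ with a surface in $A$ that does not depend on $i$. The induced spin structure on $S\subset F_1$ is $q_0$. So the two preimages have different Arf invariants, and the splitting theorem gives (1).

For (2), put $Z_i=X\cup(V_i\times S^1)=W_i\cup(S^1\times E(J))$. Its fundamental group is $G_J$. Extending by the identity gives a degree-one map
\[
Z_i\longrightarrow (D^2\times T^2)\cup(S^1\times E(J))=\partial(D^2\times E(J))
\]
with kernel form $\Phi_i\otimes\Z G_J$. The equivariant intersection form of $Z_i$ is the orthogonal sum of this form and the intersection form of the target. The latter is zero, since every class bounds in the aspherical manifold $D^2\times E(J)$. So $\Phi_i\otimes\Z G_J$ is the intersection form of $Z_i$ modulo its radical. Its quadratic refinement is determined by the hermitian form, because $G_J$ is torsion-free.

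If $f$ extends, a normalized extension gives an orientation-preserving diffeomorphism $Z_0\to Z_1$. By the proof of Proposition~\ref{prop:upper}, the induced automorphism $\varphi$ of $G_J$ is the identity on $P$. Twisting by $\varphi$ therefore does not change a form induced from $P$. Hence $\Phi_0\otimes\Z G_J\cong\Phi_1\otimes\Z G_J$. The sum of a form and its negative is hyperbolic, which proves (2).
\end{proof}

\section{Hermitian division}\label{sec:div}

Let $Q$ be the fundamental group of a closed hyperbolic $3$-manifold. Suppose every nontrivial element moves every point of $\mathbb H^3$ by at least $\Delta$. Put $\Lambda=\F Q$. Give the right module $\Lambda^{2n}$ coordinates $(\xi_j,\eta_j)_{j\le n}$ and the hermitian pairing $\sum(\bar\xi_j\eta_j'+\bar\eta_j\xi_j')$. The following isometries of this pairing are called \emph{elementary}:
\begin{itemize}
\item[(E1)] $(\xi_j,\eta_j)\mapsto(h\xi_j,h\eta_j)$, for $h\in Q$;
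\item[(E2)] $\xi_j\leftrightarrow\eta_j$;
\item[(E3)] $\xi_i\mapsto\xi_i+\beta\xi_j$ and $\eta_j\mapsto\eta_j+\bar\beta\eta_i$, for $i\ne j$ and $\beta\in\Lambda$;
\item[(E4)] $\eta_j\mapsto\eta_j+\beta\xi_j$, for $\beta=\bar\beta$.
\end{itemize}

\begin{theorem}\label{thm:gen}
If $\Delta$ is large enough in terms of $n$, every isometry of this pairing is a product of elementary ones.
\end{theorem}

Throughout this section $n$ is fixed and $\Delta$ is large in terms of $n$.

\subsection{Supports and scales}
Write $\Omega^s$ for the closed $s$-neighborhood of a set $\Omega\subset\mathbb H^3$. Given a unit-speed geodesic $\gamma$, let $\gamma(t(p))$ be the orthogonal projection of $p$ to $\gamma$. By hyperbolicity there is a universal constant $\kappa\ge1$ with the following properties.
\begin{itemize}
\item[(G1)] A segment on which $t$ takes both values $u$ and $u+1$ passes within $\kappa$ of $\gamma(u)$ and of $\gamma(u+1)$.
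\item[(G2)] The convex hull of two intersecting convex sets lies within $\kappa$ of their union. The hull of $\{t\le u\}\cup\{t\ge u'\}$ lies within $\kappa$ of the union of these sets and $\gamma$.
\end{itemize}

Identify $Q$ with an orbit $Qo$. Elements of $\Lambda$ become finite subsets of the orbit, added modulo $2$. For any subset $\phi$ of the orbit and $\zeta\in\Lambda$, put $\langle\phi,\zeta\rangle=|\phi\cap\zeta|\bmod2$. Let $r(\zeta)$ be the least radius of a ball containing $\zeta$, with $r(0)=-\infty$. Up to translation only finitely many elements have radius below a given bound, so the radii are well ordered.

A family of nonzero elements $\xi_1,\dots,\xi_m$, with $m\le n$, is \emph{reduced} if
\[
r\Bigl(\xi_i+\sum_{j\ne i}\beta_j\xi_j\Bigr)\ge r(\xi_i)\qquad\text{for all $i$ and all }\beta_j\in\Lambda .
\]
Let $B(c_j,r_j)$ be the smallest ball containing $\xi_j$, and let $\rho=\max r_j$. The \emph{translate} $\zeta=h\xi_j$ has \emph{type} $j$, center $c_\zeta=hc_j$ and radius $r_\zeta=r_j$.

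The family is \emph{$C$-independent} if the following holds for every nonempty closed convex set $\Omega$ and every $s\ge\rho$. If a finite sum of distinct translates lies in $\Omega^s$, then each summand satisfies
\[
d(c_\zeta,\Omega)+r_\zeta\le s+C .
\]

Fix a point $c$ and a constant $C\ge10\kappa$ depending only on $n$. Put $e(\zeta)=d(c,c_\zeta)+\rho-r_\zeta$. At most one translate of each type has $e<\Delta/2$. So for one of the numbers $T=1000^iC$, $0\le i\le n$, no value of $e$ lies in $(T,1000T]$. We call such a $T$ a \emph{scale at $c$}, and we may assume $\Delta\ge10^4T$. The translates then fall into three classes:
\begin{itemize}
\item \emph{near}: $e(\zeta)\le T$; there is at most one of each type;
\item \emph{small}: $r_\zeta\le\rho-100T$; this depends only on the type;
\item \emph{far}: all others; these have $\rho-r_\zeta<100T$ and $d(c,c_\zeta)>900T$.
\end{itemize}
For a geodesic $\gamma$ with $\gamma(0)=c$, put
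\[
\Pi_-=\{t\le5T\},\qquad \Pi_+=\{t\ge65T\},\qquad y=\gamma(35T).
\]

\subsection{Independence}

\begin{lemma}\label{lem:neck}
Suppose the small types form a $T$-independent family. Let $\sigma_\pm\in\Lambda$ lie in $\Pi_\pm^{\rho+2T}$ and differ by a sum of small translates. Then adding suitable small translates to $\sigma_-$ gives an element contained in $B(y,\rho-25T)$.
\end{lemma}

\begin{proof}
The convex sets $\Pi_\pm^{30T}$ meet at $y$. If there are small types, apply independence to the hull of these sets, with $s=\rho-28T$. By (G2), each summand of $\sigma_++\sigma_-$ lies in $\Pi_-^{\rho+4T}$ or in $\Pi_+^{\rho+4T}$. Add the summands of the first kind to $\sigma_-$. The result also equals $\sigma_+$ plus the remaining summands, so it lies in both neighborhoods.

If $t(p)\ge35T$, then (G1) gives $d(p,\Pi_-)\ge d(p,y)+30T-2\kappa$. The same bound holds for $\Pi_+$ if $t(p)\le35T$. So every point of both neighborhoods lies in $B(y,\rho-25T)$.
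\end{proof}

\begin{lemma}\label{lem:indep}
Every reduced family is $C$-independent, for a constant $C$ depending only on $n$.
\end{lemma}

\begin{proof}
Use induction on $m$, and let $C\ge10\kappa$ work for fewer than $m$ elements. Enlarging $\Omega$, we may assume $s=\rho=r_m$. Consider a sum $\sigma\subset\Omega^\rho$ of distinct translates. Let $H$ be the largest distance from $\Omega$ to the center of a summand of type $m$, or $0$ if there is none. The summands of the other types add up to an element in $\Omega^{\rho+H}$. By induction, all summands satisfy
\begin{equation}\label{eq:H}
d(c_\zeta,\Omega)+r_\zeta\le\rho+H+C .
\end{equation}
It remains to bound $H$. Let $\zeta_0$ realize $H$, let $c$ be its center, and let $T$ be a scale at $c$. We show that $H\le66T$.

Suppose not. Let $\gamma$ run from $c$ through the nearest point of $\Omega$, so that $\Omega\subset\{t\ge H\}\subset\Pi_+$. If a far summand had its center outside $\Pi_+$, then (G1) at $\gamma(66T)$ would give
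\[
d(c_\zeta,\Omega)\ge(900T-66T)+(H-66T)-2\kappa .
\]
But \eqref{eq:H} gives $d(c_\zeta,\Omega)\le H+101T$. So the far summands lie in $\Pi_+^\rho$.

Apply Lemma~\ref{lem:neck}, with $\sigma_-$ the sum of the near summands and $\sigma_+$ the sum of $\sigma$ and the far summands. We obtain an element of radius less than $\rho$ that is $\zeta_0$ plus translates of other types. This contradicts reducedness.
\end{proof}

From now on $C$ is the constant of Lemma~\ref{lem:indep}. Suppose $s\ge\rho$ and $d(c_\zeta,\Omega)+r_\zeta>s+C$. Then $\zeta$ is not in the $\F$-span of the other translates and the orbit points in $\Omega^s$. By linear algebra there is a possibly infinite set $\phi$ such that
\begin{equation}\label{eq:dual}
\phi\cap\Omega^s=\emptyset,\qquad\langle\phi,\zeta\rangle=1,\qquad\langle\phi,\zeta'\rangle=0\ \text{ for all other translates }\zeta'.
\end{equation}

\subsection{The division step}

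\begin{proposition}\label{prop:div}
Let $\xi_1,\dots,\xi_m$ be reduced, with $m\ge1$, and suppose $\sum\bar\xi_j\eta_j=\sum\bar\eta_j\xi_j$. After moves \textup{(E1)}, there are a nonempty index set $I$ and elements $\beta_j\in\Lambda$ such that $\beta=\sum_{j\in I}\beta_j$ satisfies $\beta=\bar\beta$ and
\[
r\Bigl(\sum_{j\in I}\eta_j+\sum_{j=1}^m\beta_j\xi_j\Bigr)<\min_{j\in I}r_j .
\]
\end{proposition}

\begin{proof}
If $\rho=0$, reducedness forces $m=1$ and $\xi_1\in Q$, and we take $\beta_1=\eta_1\xi_1^{-1}$. Otherwise $\rho\ge\Delta/2$. Relabel so that $r_1=\rho$, put $c=c_1$, and let $T$ be a scale at $c$. After moves (E1), each near translate is one of the $\xi_j$.

\smallskip
\emph{Step 1.} We find a geodesic $\gamma$ from $c$ and a set $\phi_+\subset\{t\ge70T\}$ that pairs to $1$ with $\xi_1$ and to $0$ with all small and far translates.

Put $\ell(\zeta)=d(c,c_\zeta)+r_\zeta$. Let $\zeta$ be either small with $\ell(\zeta)\ge\rho$, or far. Take $s=\rho-100T$ in the first case and $s=\rho$ in the second. Let $\Omega$ be the half-space containing $c$ whose boundary crosses $[c,c_\zeta]$ orthogonally at distance $\ell(\zeta)-s-2T$ from $c$.

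Then \eqref{eq:dual} supplies a set $\phi_\zeta$. We apply it to the family of small types in the first case, and to the whole family in the second. The set $\phi_\zeta$ misses $B(c,\ell(\zeta)-2T)$, so only finitely many of these sets meet any bounded set. Also $\phi_\zeta$ and $c_\zeta$ lie in a common half-space at distance at least $98T$ from $c$.

Consider $\xi_1+\sum\langle\phi_\zeta,\xi_1\rangle\zeta$, summed over the small $\zeta$ just considered. By reducedness it contains a point $p$ with $d(c,p)\ge\rho$. Put
\[
\phi_0=\{p\}+\sum_{\zeta\ni p\ \mathrm{small}}\phi_\zeta,\qquad
\phi_+=\phi_0+\sum_{\zeta\ \mathrm{far}}\langle\phi_0,\zeta\rangle\phi_\zeta .
\]
The set $\phi_0$ pairs to $1$ with $\xi_1$ and to $0$ with small translates. Hence $\phi_+$ has the required pairings.

Let $\gamma$ run from $c$ through $p$. Each point of $\phi_+$ is joined to $p$ by at most four segments, of the following kinds:
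\begin{itemize}
\item from $p$ to the center of a small translate containing it;
\item from $c_\zeta$ to a point of $\phi_\zeta$;
\item from a point $q\in\phi_0$ to the center of a far translate containing it.
\end{itemize}
All of them stay at distance at least $98T$ from $c$. For the last kind, the length is at most $\rho$, while the endpoints are at distances at least $\rho-2T$ and $900T$ from $c$. If such a path went from $t(p)\ge\rho>80T$ to a point with $t<70T$, then (G1) would bring it within $81T$ of $c$. So $\phi_+\subset\{t\ge70T\}$.

\smallskip
\emph{Step 2.} We construct the $\beta_j$. Let $I$ consist of the $j$ for which $\xi_j$ is near and $\langle\phi_+,\xi_j\rangle=1$. Put $\eta=\sum_{j\in I}\eta_j$. Call a set $\phi$ \emph{$I$-dual} if it pairs to $1$ with $\xi_j$ for $j\in I$, and to $0$ with every other translate. Thus $\phi_+$ is $I$-dual. Summing the sets \eqref{eq:dual} for $\Omega=\{t\ge3T\}$ and $s=\rho$ gives a second $I$-dual set $\phi_-\subset\{t\le3T\}$.

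Regard an $I$-dual set $\phi$ as a formal sum of group elements. Then $\phi\bar\xi_j=\sum_h\langle\phi,h\xi_j\rangle h$ equals $1$ for $j\in I$ and $0$ otherwise. Multiplying the hypothesis on the left by $\phi$ gives the locally finite expansion
\begin{equation}\label{eq:exp}
\eta=\sum_{j}\sum_{h\in Q}\langle\phi,h\eta_j\rangle\,h\xi_j .
\end{equation}
The translates that occur lie within a bounded distance of $\phi$. By (G1), for $\phi=\phi_\pm$ all but finitely many of them have their centers in $\Pi_\pm$. Moving the exceptions to the left side yields elements
\[
\sigma_\pm\in\eta+\sum\Lambda\xi_j,\qquad \sigma_\pm\subset\Pi_\pm^\rho .
\]

Write $\sigma_++\sigma_-$ as a sum of distinct translates, and apply Lemma~\ref{lem:indep} to the hull of $\Pi_-\cup\Pi_+$. By (G2), each summand has its center within $\rho-r_\zeta+2T$ of $\Pi_-\cup\gamma([5T,65T])\cup\Pi_+$. A far center is not this close to the middle segment. So each far summand lies in $\Pi_-^{\rho+2T}$ or $\Pi_+^{\rho+2T}$. Each near summand lies in $\Pi_-^\rho$. Absorb these summands into $\sigma_\pm$ accordingly. Lemma~\ref{lem:neck} now gives
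\[
\eta'=\eta+\sum\beta_j\xi_j\subset B(y,\rho-25T).
\]
Since $r_j\ge\rho-T$ for $j\in I$, this proves the inequality.

\smallskip
\emph{Step 3.} We show that $\beta=\bar\beta$. For $h\ne1$, let $\Omega_h$ be the half-space containing $c$ whose boundary crosses $[c,hc]$ orthogonally at distance $3T$ from $hc$. By \eqref{eq:dual} there is a set $\psi_h$ missing $\Omega_h^\rho$ such that $h^{-1}\psi_h$ is $I$-dual. Since $y\in\Omega_h$, this set misses $\eta'$. So the coefficient of $h$ in $\beta$ is $\langle\psi_h,\eta\rangle$.

The set $\phi=h\psi_{h^{-1}}$ is $I$-dual. The sets $\phi$ and $\psi_h$ lie in opposite half-spaces orthogonal to $[c,hc]$, at distance at least $\Delta-6T$ from each other. By (G1), only finitely many terms of \eqref{eq:exp} meet $\psi_h$. Pairing \eqref{eq:exp} with $\psi_h$ therefore gives
\[
\langle\psi_h,\eta\rangle=\sum_{j\in I}\langle\phi,h\eta_j\rangle=\langle h\psi_{h^{-1}},h\eta\rangle=\langle\psi_{h^{-1}},\eta\rangle .
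\]
So $h$ and $h^{-1}$ have the same coefficient in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $U$ be an isometry, and let $e_1,f_1$ be the basis vectors belonging to $\xi_1,\eta_1$. The vector $Ue_1$ is isotropic and unimodular. Apply elementary isometries to it so that $(r(\xi_1),\dots,r(\xi_n))$ is lexicographically minimal. By (E3), the nonzero $\xi_j$ form a reduced family.

Suppose this family is nonempty. Apply Proposition~\ref{prop:div}, and let $i=\min I$. Add $\xi_i$ to $\xi_j$ for each $j\in I\setminus\{i\}$ by (E3). This replaces $\eta_i$ by $\eta$. In the new coordinates,
\[
\eta'=\eta+\beta\xi_i+\sum_{j\ne i}\beta_j\xi_j .
\]
So (E4) and conjugates of (E3) by (E2) replace $\eta$ by $\eta'$ without changing the $\xi_j$. Now exchange $\xi_i$ with $\eta_i$. This lowers $r(\xi_i)$ and leaves the earlier entries unchanged, a contradiction. Hence all $\xi_j$ vanish.

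Exchange every pair, so that all $\eta_j$ vanish, and minimize again using only (E3). The nonzero $\xi_j$ are reduced, and by unimodularity $1$ is a sum of distinct translates. Apply Lemma~\ref{lem:indep} to the types that occur, with $\Omega=\{o\}$. A type $j$ of largest radius among them has all its centers within $C$ of $o$, so it occurs only once. Reducedness gives $r_j\le r(1)=0$, that is, $\xi_j\in Q$. Moves (E1) and (E3) now carry the vector to $e_1$.

We may thus assume $Ue_1=e_1$. Then $Uf_1$ has $\eta_1=1$. Conjugates of (E3) that fix $e_1$ clear its coordinates of index $j\ge2$. Isotropy then gives $\xi_1=\bar\xi_1$, and a conjugate of (E4) clears $\xi_1$. Now $U$ fixes $e_1$ and $f_1$, and we finish by induction on $n$.
\end{proof}

\section{Forms over knot groups}\label{sec:cancel}

For a space $Z$, let $L_*(Z)$ be the $L$-groups of its fundamental groupoid with coefficients in $\F$, and let $L_*(Z,Z')$ be the relative groups. A form over $Z'$ together with a Lagrangian over $Z$ defines a class in $L_1(Z,Z')$, whose boundary is the class of the form \cite[Chapter~2]{Ran81}. We need two further published results.
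\begin{itemize}
\item[(FJ)] The natural assembly map $H_*(Z;\mathbf L(\F))\to L_*(Z)$ of \cite{DL} is bijective when the components of $Z$ are compact aspherical manifolds of dimension at most $3$. This is the Farrell--Jones conjecture for torsion-free $3$-manifold groups \cite{BFL}. Hence the relative groups satisfy excision for pairs of such spaces.
\item[(B)] Every closed oriented $3$-manifold is a $3$-fold cover of $S^3$ branched over a knot, with the meridian acting as a transposition \cite{Hil,Mon76}.
\end{itemize}

\begin{proposition}\label{prop:cancel}
Let $\Phi$ be a form over $\F P$. If $\Phi\otimes\F G_J$ is hyperbolic for every nontrivial knot $J$, then $[\Phi]=0$ in $L_0(\F P)$.
\end{proposition}

\begin{proof}
For $i=1,2$, let $\Phi^{(i)}$ be the restriction of $\Phi$ to $P_i=\langle\mu^i,\lambda\rangle$. In particular $\Phi^{(1)}=\Phi$.

Let $E'\to E(J)$ be any connected $3$-fold cover in which $\mu$ acts as a transposition, and put $G'=\pi_1E'$. The longitude acts as an even permutation commuting with $\mu$, hence trivially. So $\partial E'$ consists of two tori, with groups $P_1$ and $P_2$. The restriction of $\Phi\otimes\F G_J$ to $G'$ is the sum of the forms induced from $\Phi^{(1)}$ and $\Phi^{(2)}$. By hypothesis this sum is hyperbolic.

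Take $J$ to be the trefoil and apply the augmentation. The augmented forms $\Phi^{(1)}$ and $\Phi^{(1)}\oplus\Phi^{(2)}$ have Arf invariant zero, hence so does $\Phi^{(2)}$. This invariant detects the Witt group of forms over $\F[\Z]$ \cite{Ran73}. After adding hyperbolic planes to each $\Phi^{(i)}$, we may therefore assume that it becomes hyperbolic over $P_i/\langle\mu^i\rangle\cong\Z$. Let $2n$ be the sum of the two ranks. This number does not depend on any knot.

By residual finiteness, there is a closed oriented hyperbolic $3$-manifold $Y$ whose group $Q$ satisfies Theorem~\ref{thm:gen} for this $n$. By (B), write $Y=E'\cup N$, where $E'$ covers $E(J)$ as above and $N$ consists of two solid tori with meridians $\mu$ and $\mu^2$. The knot $J$ is nontrivial, since its group maps onto $S_3$.

Over $G'$, identify the sum of the two induced forms with the standard hyperbolic form of rank $2n$. Let $\mathcal L_0$ be its standard Lagrangian. Over $N$, the forms $\Phi^{(i)}$ have hyperbolic bases. These give a Lagrangian $\mathcal N$ over $Q$, and $\mathcal N=U(\mathcal L_0\otimes\F Q)$ for some isometry $U$.

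The map $G'\to Q$ is onto. Since $Q$ is torsion-free, every $\beta=\bar\beta$ in $\F Q$ is a scalar plus an element $\theta+\bar\theta$. So every elementary isometry lifts to $\F G'$. By Theorem~\ref{thm:gen}, $U$ lifts to an isometry $\widetilde U$ of the hermitian pairing over $\F G'$. Put $\mathcal L=\widetilde U\mathcal L_0$.

The quadratic refinement vanishes on $\mathcal L$. Indeed, its value on an isotropic vector is a symmetric element modulo the elements $\theta+\bar\theta$. As $G'$ is torsion-free, this value is detected by the augmentation. The augmentation factors through $\F Q$, where the refinement vanishes on $\mathcal N$.

Thus the forms $\Phi^{(i)}$ and the Lagrangian $\mathcal L$ define a class $x\in L_1(E',\partial E')$ with
\[
\partial x=([\Phi^{(1)}],[\Phi^{(2)}]).
\]
The image of $x$ in $L_1(Y,N)$ is zero, because $\mathcal L\otimes\F Q=\mathcal N$ is induced from $N$. By (FJ), the map $L_1(E',\partial E')\to L_1(Y,N)$ is an isomorphism. So $x=0$, and $[\Phi]=[\Phi^{(1)}]=0$.
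\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inclusion is Proposition~\ref{prop:upper}. Let $f\in\mathcal S(a,J)$, so that $f_*[a]=\varepsilon[a]$ with $\varepsilon\in\Gamma_\mu(J)$. If $q_0(a)=1$, then $f$ extends by Proposition~\ref{prop:lower}(2). In general, (T) gives a Torelli element $k$ with $kf(a)=\varepsilon a$. Then $kf$ extends by Proposition~\ref{prop:lower}(1), and it acts on homology as $f$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $f$ and $\Phi$ from Proposition~\ref{prop:arf}. Since $[\Phi]\ne0$, Proposition~\ref{prop:cancel} gives a nontrivial knot $J$ for which $\Phi\otimes\F G_J$ is not hyperbolic. By Proposition~\ref{prop:arf}(2), $f\notin E(\Sigma_{g,a,J})$. But $f$ acts trivially on homology, so $f\in\mathcal S(a,J)$.
\end{proof}

\end{document}
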